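\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}

\title{The critical entropy condition in $L^\infty$ estimates for fully non-linear elliptic equations on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact Orlicz condition for $L^\infty$ estimates of fully non-linear elliptic equations that satisfy the determinant condition of Guo--Phong--Tong on a compact Hermitian manifold of dimension $n$. If the admissible cone is larger than the positive cone, the oscillation is controlled by the $L^1(\log L)^{n-1}(\log\log L)^r$ norm of the $n$-th power of the right-hand side, for any $r>n-1$. This removes a full power of the logarithm from the estimate of Qiao. For the positive cone the condition is $L^1(\log L)^{n}(\log\log L)^r$, $r>n-1$. Both conditions are sharp for every operator that is homogeneous of degree one and vanishes on the boundary of its cone. The proof uses an auxiliary Monge--Amp\`ere equation built on the metric of the Hopf surface, followed by an average over the unitary group. For $n\ge3$, examples show that the resulting estimate in the ball, which involves a small Lebesgue norm, is optimal among rearrangement-invariant ones, and that the gain can disappear when the background form degenerates.
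\end{abstract}

\section{Introduction}\label{sec:intro}

Since Yau's solution of the Calabi conjecture \cite{Y}, much work has gone into weakening the integrability of the right-hand side that is needed for an $L^\infty$ estimate. For the complex Monge--Amp\`ere equation, Ko\l odziej \cite{Ko} reached Orlicz spaces close to $L^1(\log L)^n$ by pluripotential theory. Guo--Phong--Tong \cite{GPT} and Guo--Phong \cite{GP} treated a large class of equations by comparison with auxiliary Monge--Amp\`ere equations. We recall their setting.

Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n\ge2$, and let $\chi$ be a real $(1,1)$-form. Write $dd^c=\mathrm i\partial\bar\partial$, $\chi_u=\chi+dd^cu$, and $\lambda(\cdot)$ for eigenvalues with respect to $\omega$. We consider $u\in C^2(X)$ satisfying
\begin{equation}\label{eq:main}
f\bigl(\lambda(\chi_u)\bigr)\le\varphi,\qquad \lambda(\chi_u)\in\Gamma,
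\end{equation}
with $\varphi$ continuous. Here $\Gamma\subset\mathbb R^n$ is an open convex symmetric cone that contains $\Gamma_n=\{\min\lambda_j>0\}$ and is contained in $\Gamma_1=\{\sum\lambda_j>0\}$. The function $f\in C^1(\Gamma)$ is positive and symmetric. With $f_j=\partial f/\partial\lambda_j$, the structural conditions are:
\begin{itemize}
\item[(A)] $f$ is homogeneous of degree one;
\item[(B)] $f_j>0$ on $\Gamma$ for all $j$;
\item[(C)] $\prod_j f_j\ge\delta$ on $\Gamma$ for some $\delta>0$.
\end{itemize}
Our starting point is the following result \cite[Theorems 1.3 and 1.5]{Q}.

\begin{thm}[Qiao]\label{thm:Q}
Assume {\rm(B)}, {\rm(C)} and $\sum\lambda_jf_j\le\Lambda f$. Let $r>n$.
\begin{enumerate}
\item If $\varepsilon\omega\le\chi\le M\omega$, then $\osc u$ is bounded in terms of these data and the $L^1(\log L)^n(\log\log L)^r$ norm of $\varphi^n$.
\item If $\omega$ and $\chi$ are K\"ahler, the bound does not depend on $\varepsilon$, provided that $\varphi^n$ is replaced by $\varphi^n/\int_X\chi^n$.
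\end{enumerate}
\end{thm}

Qiao also showed that the estimate fails for the Monge--Amp\`ere equation when $r\le n-1$. Estimates under Ko\l odziej's condition have since been given by Guedj--Lu \cite{GLu}, by Fang \cite{Fa} for Hessian equations, and by Dang--Zhang--Zhou \cite{DZZ} for Monge--Amp\`ere equations. Fang--Ma--Wu \cite{FMW} and Mc Gowan \cite{McG} relaxed the structural hypotheses. Guo--Song \cite[Section 6]{GS} reached $r>n-1$ on K\"ahler manifolds. For related maximum principles in domains, see \cite{ADO,Liu}.

All of these results need at least the power $n$ of the logarithm, which is the power belonging to the Monge--Amp\`ere operator. For the Laplacian, any power larger than $n-1$ is enough (see \cite{Ci}). This raises the question of the correct condition for a given operator. We show that the cone decides it. Put
\[
m=\begin{cases}n-1,&\Gamma\ne\Gamma_n,\\ n,&\Gamma=\Gamma_n.\end{cases}
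\]
For a non-decreasing $h\colon[0,\infty)\to[1,\infty)$ let $\Ent_h(F)=\int_XF\,h(\log(1+F))\,\omega^n$, and consider the condition
\begin{equation}\label{eq:H}
\int_1^\infty\Bigl(\frac{t^m}{h(t)}\Bigr)^{\frac1{n-1}}\frac{dt}t<\infty .
\end{equation}

\begin{thm}\label{thm:main}
Assume {\rm(B)}, {\rm(C)} and \eqref{eq:H}. Suppose that $\chi\le M\omega$ and $\lambda(\chi-\varepsilon\omega)\in\overline\Gamma$ for some $M,\varepsilon>0$. Then every solution of \eqref{eq:main} satisfies $\osc_Xu\le C$, where $C$ depends only on $X,\omega,\Gamma,\delta,\varepsilon,M,h$ and an upper bound for $\Ent_h(\varphi^n)$.
\end{thm}

\begin{thm}\label{thm:sharp}
Assume {\rm(A)} and {\rm(B)}, and let $\chi$ be smooth and positive. If $\Gamma=\Gamma_n$, assume also that $f(1,\dots,1,t)\to0$ as $t\to0$ and that $\chi$ is closed near some point. If \eqref{eq:H} fails, there are smooth solutions $u_N$ of \eqref{eq:main}, with equality, such that $\Ent_h(\varphi_N^n)$ is bounded and $\osc_Xu_N\to\infty$.
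\end{thm}

Thus, for each operator covered by both theorems, a bound for $\varphi^n$ in $L^1(\log L)^p(\log\log L)^r$, with $p,r\ge0$, controls the oscillation if and only if
\[
p>m,\qquad\text{or}\qquad p=m\ \text{ and }\ r>n-1.
\]

The main contribution is the case $\Gamma\ne\Gamma_n$, where Theorem \ref{thm:main} improves Theorem \ref{thm:Q}(1) in two respects. First, the critical values of both $p$ and $r$ drop by one. Second, there is no Euler inequality, and $\chi$ need not be positive. For instance, if $\chi_0\ge0$ has rank at least $n-1$ everywhere, the estimate is uniform for $\chi_0+t\omega$, $0\le t\le1$, with no division by the volume. The case $\Gamma=\Gamma_n$ uses only known tools and is included to complete the dichotomy.

The case $\Gamma\ne\Gamma_n$ contains the $k$-Hessian operators with $k<n$. It also contains operators that dominate none of them. For $n\ge3$ an example is
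\begin{equation}\label{eq:fstar}
f_*=\sigma_1^{\frac1n}\Bigl(\sum_{j=1}^n\frac1{\sigma_1-\lambda_j}\Bigr)^{-\frac{n-1}n}
\quad\text{on}\quad\Gamma_*=\{\sigma_1-\lambda_j>0\text{ for all }j\},
\end{equation}
where $\sigma_1=\sum\lambda_j$; see Appendix \ref{app}. This operator marks the limits of the theory. Let $B$ be the unit ball of $\C^n$ and $D^2$ the complex Hessian. The norm $\cN_m$ is defined in Section \ref{sec:norm}. For $m=n-1$ it is equivalent to the norm of the small Lebesgue space $L^{(n}$.

\begin{thm}\label{thm:ball}
\begin{enumerate}
\item Assume {\rm(B)} and {\rm(C)}. Let $u\in C^2(B)\cap C(\overline B)$ and $\varphi\in C(\overline B)$ satisfy $\lambda(D^2u)\in\Gamma$ and $f(\lambda(D^2u))\le\varphi$. Then
\[
\min_{\partial B}u-\min_{\overline B}u\le C(\Gamma,\delta)\,\cN_m(\varphi).
\]
\item Let $n\ge3$. For each bounded measurable $\varphi\ge0$ on $B$ there is $\psi\ge0$, with decreasing rearrangement $\psi^*\le\varphi^*$, that has the following property. Every $v\in C^2(\overline B)$ with $\lambda(D^2v)\in\Gamma_*$ and $f_*(\lambda(D^2v))\ge\psi$ satisfies
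\[
\osc_Bv\ge c(n)\,\cN_{n-1}(\varphi)-C(n)\|\varphi\|_{L^n}.
\]
\end{enumerate}
\end{thm}

Part (2) applies to the solutions of the Dirichlet problem for $f_*$ with smooth right-hand side slightly above $\psi$, which exist by \cite{Li}. For a small set $E$, the norm $\cN_{n-1}(1_E)$ is comparable to $|E|^{1/n}\log^{(n-1)/n}(1/|E|)$. So the Lorentz $L^{n,1}$ estimate, which holds for the Laplacian, is false for $f_*$.

The last theorem shows that the dependence on $\varepsilon$ in Theorem \ref{thm:main} cannot be removed. In Theorem \ref{thm:Q}(2) the power $n$ is therefore optimal even among operators with $\Gamma\neq\Gamma_n$.

\begin{thm}\label{thm:deg}
Let $\pi\colon X\to X_0$ be the blow-up of a point in a compact K\"ahler manifold $(X_0,\omega_0)$ of dimension $n\ge3$. Let $\omega$ be a K\"ahler form on $X$, and let $f=f_*$. Suppose that the integral in \eqref{eq:H} diverges when $m$ is replaced by $n$. Then there are $s_N\to0^+$ and smooth solutions $u_N$ of \eqref{eq:main} with $\chi=\pi^*\omega_0+s_N\omega$, such that $\Ent_h(\varphi_N^n)$ is bounded and $\osc_Xu_N\to\infty$. The volumes $\int_X\chi^n$ stay bounded away from zero.
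\end{thm}

\begin{rmk}
Two questions are left open. On a compact manifold our proof uses the tail of the series defining $\cN_m$, so it does not give a bound in terms of this norm alone. Also, Theorem \ref{thm:sharp} says nothing about operators on $\Gamma_n$ that stay positive near $(1,\dots,1,0)$.
\end{rmk}

Here is the idea of the proof. When $\Gamma\ne\Gamma_n$, a multiple of $\log|z|^2$ absorbs a negative Hessian of size $|z|^{-2}$. The auxiliary Monge--Amp\`ere equation may therefore use $|z|^{-2}dd^c|z|^2$ as a background form, and this form has volume of order $K$ on $\{e^{-K}<|z|<1\}$. It is not closed, so the usual count of Monge--Amp\`ere mass breaks down. In two variables, however, it is the metric of the Hopf surface, which is $dd^c$-closed. We use it in two variables only and then average over all unitary frames.

The norms $\cN_m$ are studied in Section \ref{sec:norm} and the auxiliary equation in Section \ref{sec:hopf}. Section \ref{sec:prelim} collects preliminaries. Theorem \ref{thm:ball}(1) is proved in Section \ref{sec:ball}, Theorem \ref{thm:main} in Section \ref{sec:herm}, and the remaining statements in Section \ref{sec:ex}.

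Throughout, $c,C$ are positive constants that depend only on the fixed data. We write $B_R(x)$ for Euclidean balls, $B_R=B_R(0)$, $\beta=dd^c|z|^2$, and $\avg$ for the Lebesgue mean.

\section{Rearrangement-invariant norms and the entropy}\label{sec:norm}

\begin{definition}
Let $\psi\ge0$ be measurable on $B$. Put $I_0=\int_B\psi^n$. For $j\ge1$ put $s_j=e^{-2^j}$ and $I_j=\sup_{|E|\le s_j}\int_E\psi^n$. Define
\[
\cN_m(\psi)=\sum_{j\ge0}2^{jm/n}I_j^{1/n}.
\]
\end{definition}

After normalizing the measure of $B$ to be one, this norm is equivalent to
\[
\int_0^1\Bigl(\int_0^s(\psi^*)^n\Bigr)^{1/n}\log^{\frac mn-1}\Bigl(\frac es\Bigr)\frac{ds}s .
\]
For $m=n-1$ this is the formula of Fiorenza--Karadzhov \cite{FK} for the small Lebesgue norm. Since $h$ is monotone, \eqref{eq:H} is equivalent to
\begin{equation}\label{eq:series}
\sum_i\bigl(2^{im}/h(2^i)\bigr)^{\frac1{n-1}}<\infty.
\end{equation}

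\begin{lem}\label{lem:norm}
Let $\mu_i$ be the integral of $\psi^n$ over $\{e^{2^i}\le\psi^n<e^{2^{i+1}}\}$.
\begin{enumerate}
\item For $J\ge1$,
\[
\sum_{j\ge J}2^{jm/n}I_j^{1/n}\le C\sum_{i\ge J-1}2^{im/n}\bigl(\mu_i^{1/n}+e^{-2^i/n}\bigr).
\]
\item Assume \eqref{eq:H}. Given $E_0,\eta>0$, there is $s>0$ such that $\cN_m(\psi)\le\eta$ whenever $\int_B\psi^nh(\log(1+\psi^n))\le E_0$ and $|\{\psi>0\}|\le s$.
\end{enumerate}
\end{lem}

\begin{proof}
Splitting at the level $\psi^n=e^{2^{j-1}}$ gives $I_j\le e^{-2^{j-1}}+\sum_{i\ge j-1}\mu_i$. Take $n$-th roots term by term and interchange the sums. This proves (1).

If $|\{\psi>0\}|\le s_J$, then $I_j=I_J$ for $j\le J$. Hence $\cN_m(\psi)$ is at most a constant times the left side of (1). We have $\sum\mu_ih(2^i)\le E_0$, so H\"older's inequality gives
\[
\sum_{i\ge J-1}2^{im/n}\mu_i^{1/n}\le E_0^{1/n}\Bigl(\sum_{i\ge J-1}\bigl(2^{im}/h(2^i)\bigr)^{\frac1{n-1}}\Bigr)^{\frac{n-1}n}.
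\]
By \eqref{eq:series} this tends to zero as $J\to\infty$, and (2) follows.
\end{proof}

\section{An auxiliary Monge--Amp\`ere equation with the Hopf metric}\label{sec:hopf}

This section contains the key estimate. We use two known results. The first is the theorem of Guan--Li \cite[Theorem 1.1]{GL}. On a compact Hermitian manifold with smooth boundary, it concerns the Dirichlet problem for $(\alpha+dd^c\phi)^n=\Omega$, $\alpha+dd^c\phi>0$, with smooth data and $\Omega>0$. It gives a smooth solution whenever there is a smooth admissible subsolution with the same boundary values.

The second is the exponential estimate of \cite{Ti}. On a compact K\"ahler manifold with K\"ahler form $\theta$, there is $\alpha_0>0$ such that $e^{\alpha_0(\max\phi-\phi)}$ has uniformly bounded integral for all smooth $\phi$ with $\theta+dd^c\phi\ge0$.

Write $z=(\zeta,w)\in\C^2\times\C^{n-2}$.

\begin{thm}\label{thm:hopf}
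Let $0<a\le\frac12$ and $0\le G\in C_c^\infty(\C^n)$. Put
\[
\kappa=\frac1{a^2+|\zeta|^2},\qquad L=\int G+\log\frac1a .
\]
There is $V\in C^\infty(\overline B_3)$ such that
\[
D^2V+\kappa I>0,\qquad\det(D^2V+\kappa I)\ge G,\qquad V\le CL,\qquad\avg_{B_{2a}}|V|\le CL,
\]
where $C$ depends only on $n$.
\end{thm}

\begin{proof}
Let $D=\{|\zeta|<4\}$ and $Y=\overline D\times\PP^{n-2}$. Let $\beta_2=dd^c|\zeta|^2$, and let $\theta=dd^c\log(1+|w|^2)$ be the Fubini--Study form. When $n=2$ the second factor is a point and $\theta=0$. Solve
\begin{equation}\label{eq:aux}
(\theta+\kappa\beta_2+dd^c\phi)^n=G\beta^n+\beta_2^2\wedge\theta^{n-2}\ \text{ on }Y,\qquad\phi|_{\partial Y}=0,
\end{equation}
with $\theta+\kappa\beta_2+dd^c\phi>0$. A smooth solution exists, because a large multiple of $\varrho=|\zeta|^2-16$ is a subsolution. The function $V=\phi+\log(1+|w|^2)$ has the first two properties. It remains to estimate $\phi$.

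\emph{Upper bound.} Let $\Delta$ be the real Laplacian in $\zeta$. Then $\Delta\phi\ge-8\kappa$, and direct computation gives
\[
\Delta\log(a^2+|\zeta|^2)\ge4\kappa,\qquad\Delta\kappa=-8a^2\kappa^3 .
\]
So $\phi+2\log(a^2+|\zeta|^2)$ is subharmonic in $\zeta$. By the maximum principle,
\begin{equation}\label{eq:upper}
\phi\le2\log\frac{a^2+16}{a^2+|\zeta|^2}\le L_0:=2\log\frac{17}{a^2}.
\end{equation}
The first inequality is an equality on $\partial Y$. Hence the outer normal derivative satisfies $\partial_\nu\phi\ge-1$ there.

\emph{The mass identity.} Put $\theta_\phi=\theta+dd^c\phi$. This form is closed, and it is positive on each fibre $\{\zeta\}\times\PP^{n-2}$. The left side of \eqref{eq:aux} equals
\begin{equation}\label{eq:expand}
\theta_\phi^n+n\kappa\,\beta_2\wedge\theta_\phi^{n-1}+\tbinom n2\kappa^2\beta_2^2\wedge\theta_\phi^{n-2}.
\end{equation}
The third term involves only the restriction of $\theta_\phi$ to the fibres, so it is non-negative.

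For the first term, write $\phi=q\varrho$ with $q$ smooth. Pulled back to $\partial Y$, we have $d^c\phi=q\,d^c\varrho$ and $dd^c\phi=dq\wedge d^c\varrho+q\beta_2$. Also $d^c\varrho\wedge\beta_2^2=0$ and $\theta^{n-1}=0$. By Stokes' theorem,
\[
\int_Y\theta_\phi^n=\int_{\partial Y}d^c\phi\wedge\sum_{j=0}^{n-1}\theta_\phi^j\wedge\theta^{n-1-j}
=\tbinom n2\int_{\partial Y}q^2\,d^c\varrho\wedge\beta_2\wedge\theta^{n-2}\ge0 .
\]

For the second term, introduce the Monge--Amp\`ere energy of the fibres,
\[
\mathcal E(\zeta)=\int_{\{\zeta\}\times\PP^{n-2}}\phi\,\Theta,\qquad\Theta=\sum_{j=0}^{n-2}\theta_\phi^j\wedge\theta^{n-2-j}.
\]
Since $\theta_\phi^{n-1}=dd^c(\phi\Theta)$, the fibre integral of $\theta_\phi^{n-1}$ is $dd^c\mathcal E$. On $\partial D$ we have $\mathcal E=0$ and $\partial_\nu\mathcal E=(n-1)\int\partial_\nu\phi\;\theta^{n-2}\ge-C$. Green's formula gives
\[
\int_Y\kappa\,\beta_2\wedge\theta_\phi^{n-1}=\int_D\kappa\,\Delta\mathcal E\ge8\int_D(-\mathcal E)\,a^2\kappa^3-C .
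\]
Integrating \eqref{eq:aux} and using \eqref{eq:expand}, we conclude that
\begin{equation}\label{eq:energy}
\int_D(-\mathcal E)\,a^2\kappa^3\le C\Bigl(1+\int G\Bigr).
\end{equation}

\emph{Lower bound in the mean.} Let $\phi^+(\zeta)=\max_w\phi(\zeta,w)$. On each fibre $\Theta$ is a positive measure of fixed mass $c_0=(n-1)\int\theta^{n-2}$, so $\mathcal E\le c_0\phi^+$. The integral of $a^2\kappa^3$ over $\C^2$ is finite and independent of $a$. Thus \eqref{eq:energy} gives $\int_D(L_0-\phi^+)a^2\kappa^3\le CL$. The integrand is non-negative by \eqref{eq:upper}, and $a^2\kappa^3\ge ca^{-4}$ for $|\zeta|<2a$. Therefore
\[
\avg_{|\zeta|<2a}(L_0-\phi^+)\le CL .
\]
For each $\zeta$, the exponential estimate on $\PP^{n-2}$ and Jensen's inequality give
\[
\avg_{|w|<2a}(\phi^+-\phi)\le\alpha_0^{-1}\log\bigl(Ca^{-2(n-2)}\bigr)\le CL .
\]
Since $|\phi|\le L_0+(L_0-\phi^+)+(\phi^+-\phi)$, the theorem follows.
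\end{proof}

\section{Preliminaries to the $L^\infty$ estimates}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:herm} we assume (B) and (C). For a Hermitian matrix $A$ we write $A\in\Gamma$ if $\lambda(A)\in\Gamma$, and $f(A)=f(\lambda(A))$. These matrices form an open convex cone \cite{CNS}. On it $f$ is $C^1$, and its gradient $Df$ has eigenvalues $f_j$ \cite{Le}. We use the operator only through the next inequality, for which see also \cite[Lemma 2.1]{McG}.

\begin{lem}\label{lem:det}
If $A\in\overline\Gamma$ and $P>0$, then $A+P\in\Gamma$ and $f(A+P)\ge n(\delta\det P)^{1/n}$.
\end{lem}

\begin{proof}
For $s>0$ we have $A+sP\in\Gamma$. By the arithmetic--geometric mean inequality,
$\frac d{ds}f(A+sP)=\operatorname{tr}(Df\cdot P)\ge n(\delta\det P)^{1/n}$. Integrate over $0<s<1$ and use $f>0$.
\end{proof}

Suppose $\Gamma\ne\Gamma_n$. Then $\Gamma$ contains a vector with $\lambda_n\le0$. Adding a vector of $\overline\Gamma_n$ and rescaling, we get $(1,\dots,1,0)\in\Gamma$. Fix $\tau>0$ with $(1-\tau,\dots,1-\tau,-\tau)\in\Gamma$. Let $\cK$ be the set of non-negative linear combinations of the matrices
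\begin{equation}\label{eq:gen}
(1-\tau)I-ee^*,\qquad e\in\C^n,\ |e|=1 .
\end{equation}
If $\Gamma=\Gamma_n$, put $\cK=\{0\}$. In both cases $\cK\subset\overline\Gamma$, so the elements of $\cK$ have non-negative trace.

\begin{definition}
Let $\psi\ge0$. A smooth function $w$ \emph{dominates} $\psi$ at $z$ if $D^2w(z)=P+A$ with $A\in\cK$, $P\ge0$ and $\det P\ge\psi(z)^n$. A \emph{barrier} for $\psi$ is a function $v=\max(w_1,\dots,w_N)$, with $w_i\in C^\infty(\overline B)$, such that at each $z\in B$ some $w_i$ with $w_i(z)=v(z)$ dominates $\psi$.
\end{definition}

If $v_1,v_2$ are barriers for $\psi_1,\psi_2$ and $c_1,c_2\ge0$, then $c_1v_1+c_2v_2$ is a barrier for $c_1\psi_1+c_2\psi_2$. This follows from Minkowski's determinant inequality.

We also need three standard facts. For a smooth $G>0$ on a closed ball, there is a smooth plurisubharmonic $v$ with $\det D^2v=G$ and zero boundary values \cite{CKNS}. The first two facts concern this solution.
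\begin{itemize}
\item[(F1)] $|v|\le C\|G\|_{L^2}^{1/n}$. This is the estimate of Cheng--Yau; see \cite{CP,Ko}.
\item[(F2)] $\int\exp\bigl(-c\,v/\|G\|_{L^1}^{1/n}\bigr)\le C$; see \cite{WWZ} or \cite[Lemma 6.1]{Q}.
\item[(F3)] If $u\in C^2(X)$ and $\operatorname{tr}_\omega dd^cu\ge-nM$, then $\int_X(\max u-u)\,\omega^n\le C(X,\omega,M)$; see \cite{GP} or \cite[Proposition 4.2]{Q}.
\end{itemize}

\section{$L^\infty$ estimates in the unit ball}\label{sec:ball}

In this section the constants in the construction of barriers depend only on $n$ and $\tau$. We begin with the average over the unitary group.

\begin{lem}\label{lem:avg}
Let $\Gamma\ne\Gamma_n$, and let $a,G,L$ be as in Theorem \ref{thm:hopf}. For each $x\in\overline B$ there is $v_x\in C^\infty(\overline B_2)$ that dominates $G^{1/n}$ everywhere and satisfies $v_x\le CL$ and $\avg_{B_{2a}(x)}|v_x|\le CL$.
\end{lem}

\begin{proof}
For $e$ uniformly distributed on the unit sphere, the mean of $(|e_1|^2+|e_2|^2)^{-1}$ is $n-1$. Indeed, this is clear for $n=2$, and for $n\ge3$ the variable $|e_1|^2+|e_2|^2$ has density $(n-1)(n-2)s(1-s)^{n-3}$ on $[0,1]$. Since $a^2+s|z|^2\ge s(a^2+|z|^2)$ for $0\le s\le1$, we obtain
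\[
\int_{U(n)}\kappa(Uz)\,dU\le\frac{n-1}{a^2+|z|^2}.
\]
The integrand is continuous, so Riemann sums converge uniformly for $|z|\le3$. Hence there are finitely many $U_i\in U(n)$ and $p_i>0$, with $\sum p_i=1$, such that
\begin{equation}\label{eq:riem}
\sum_ip_i\,\kappa(U_iz)\le\frac n{a^2+|z|^2}\qquad(|z|\le3).
\end{equation}
Let $V_i$ be given by Theorem \ref{thm:hopf} for the density $z\mapsto G(x+U_i^{-1}z)$, and put
\[
v_x(z)=\sum_ip_iV_i\bigl(U_i(z-x)\bigr)+\frac n\tau\log\bigl(a^2+|z-x|^2\bigr).
\]
The two bounds for $v_x$ follow from those for $V_i$.

The Hessian of $V_i(U_i(z-x))$ is $P_i-\kappa(U_i(z-x))I$, where $P_i>0$ and $\det P_i\ge G$. The Hessian of the logarithm is at least $(I-ee^*)/(a^2+|z-x|^2)$ for a unit vector $e=e(z)$. By \eqref{eq:riem},
\[
D^2v_x\ge\sum_ip_iP_i+\frac{n}{\tau(a^2+|z-x|^2)}\bigl((1-\tau)I-ee^*\bigr).
\]
The last term lies in $\cK$, and $\det\sum p_iP_i\ge G$ by Minkowski's inequality.
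\end{proof}

\begin{prop}\label{prop:block}
Let $K\ge1$, and let $0\le\psi\in C(\overline B)$ satisfy $\int_B\psi^n\le1$ and $\psi^n\le e^K$. Then $\psi$ has a barrier $v$ with $|v|\le CK^{m/n}$.
\end{prop}

\begin{proof}
Put $a=e^{-K}$. Choose $0\le G\in C_c^\infty(\C^n)$ with $G\ge\psi^n$ on $\overline B$ and $\int G\le2$. We first find a barrier $v_0$ for $\psi$, defined and subharmonic on $B_2$, such that
\begin{equation}\label{eq:v0}
v_0\le R\ \text{ on }B_2,\qquad\avg_{B_a(z)}v_0\ge-R\ \text{ for }z\in\overline B,\qquad R=CK^{m/n}.
\end{equation}

If $\Gamma\ne\Gamma_n$, apply Lemma \ref{lem:avg} to the density $KG$, for which $L\le3K$. Set $v_0=K^{-1/n}\max_xv_x$, where $x$ runs over a finite $a$-dense subset of $\overline B$. Each $B_a(z)$ lies in some $B_{2a}(x)$, so \eqref{eq:v0} holds.

If $\Gamma=\Gamma_n$, solve $\det D^2v_0=G+1$ on $B_2$ with zero boundary values. Then \eqref{eq:v0} follows from (F2) and Jensen's inequality.

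Next we compare $v_0$ with its means, as in \cite{GKZ}. Write $\tilde g(z)=\avg_{B_a(z)}g$. The function $R-v_0$ is non-negative and superharmonic, so its mean on $B_2$ is at most its mean on $B_a$. Thus $\|v_0\|_{L^1(B_2)}\le CR$. Fix $0\le\xi\in C_c^\infty(B_{3/2})$ with $\xi=1$ on $B$. Since $\tilde v_0\ge v_0$,
\[
\int_B(\tilde v_0-v_0)\le\int\xi(\tilde v_0-v_0)=\int v_0(\tilde\xi-\xi)\le Ca^2R .
\]
On the compact set $E=\{z\in\overline B:v_0(z)\le-2R\}$ we have $\tilde v_0-v_0\ge R$. Hence $|E|\le Ce^{-2K}$.

We can therefore choose a smooth $G_1>0$ on $\overline B$ with $G_1\ge e^K$ on $E$ and $\|G_1\|_{L^2}\le C$. Solve $\det D^2v_1=G_1$ on $B$ with zero boundary values. By (F1), $|v_1|\le C$. Put
\[
v=\max(v_0,-2R)+v_1 .
\]
At points of $E$, the function $v_1-2R$ attains the maximum and dominates $\psi$. At all other points we use the barrier property of $v_0$. So $v$ is a barrier, and $|v|\le CK^{m/n}$.
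\end{proof}

The next step is a dyadic decomposition in the logarithm of the density. A decomposition of this kind also appears in \cite[Section 6]{GS}.

\begin{prop}\label{prop:barrier}
Every $0\le\psi\in C(\overline B)$ has a barrier $v$ with $|v|\le C\cN_m(\psi)$.
\end{prop}

\begin{proof}
We may assume $\psi\not\equiv0$. Put $t_0=0$, and $t_j=\inf\{t\ge0:|\{\psi>t\}|\le s_j\}$ for $j\ge1$. For $j\geq 1$ we then have $|\{\psi>t_j\}|\le s_j$ and $t_j^ns_j\le I_j$. Write $\psi=\sum_{j=0}^J\psi_j$, where
\[
\psi_j=\min(\psi,t_{j+1})-\min(\psi,t_j)\quad(j<J),\qquad\psi_J=\psi-\min(\psi,t_J).
\]
These functions are continuous, and $\int\psi_j^n\le I_j$. For $j<J$ we have $\psi_j^n\le t_{j+1}^n\le I_je^{2^{j+1}}$. The bound $\psi_J^n\le I_Je^{2^{J+1}}$ also holds for large $J$, because $\psi$ is bounded and $I_J\ge s_JI_0/|B|$.

Apply Proposition \ref{prop:block} to $I_j^{-1/n}\psi_j$ with $K=2^{j+1}$. Multiply the resulting barriers by $I_j^{1/n}$ and add them.
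\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}(1)]
Let $v$ be the barrier for $2\varphi/(n\delta^{1/n})$ given by Proposition \ref{prop:barrier}. Suppose $u-v$ has an interior minimum at $z$. Let $w$ be a component of $v$ that attains the maximum and dominates at $z$. Then $u-w$ also has a minimum at $z$, so $D^2u(z)\ge D^2w(z)$. Lemma \ref{lem:det} gives $f(D^2u(z))\ge2\varphi(z)$. This is impossible, since $\varphi\ge f(D^2u)>0$. So the minimum of $u-v$ is attained on $\partial B$, and the estimate follows.
\end{proof}

\section{$L^\infty$ estimates on Hermitian manifolds}\label{sec:herm}

We now prove Theorem \ref{thm:main}. As in \cite{GP,Q}, we work near a minimum point of $u$.

The matrices \eqref{eq:gen} form a compact subset of the open cone $\Gamma$. Hence there is $\rho>0$, depending only on $X,\omega,\Gamma$, such that every point of $X$ is the centre of a coordinate ball $\overline B$ with the following two properties:
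\begin{itemize}
\item $\frac12\rho^2\beta\le\omega\le2\rho^2\beta$;
\item every element of $\cK$, regarded as a constant $(1,1)$-form, has its $\omega$-eigenvalues in $\overline\Gamma$.
\end{itemize}

Normalize $\max u=0$ and write $\min u=-O$. Take such a ball centred at a minimum point. Put $b=\varepsilon\rho^2/4$, so that $b\beta\le\frac\varepsilon2\omega$, and put $c_1=n\delta^{1/n}/(2\rho^2)$. Let $0\le\xi\le1$ be continuous, equal to $1$ on $\{u\le-O+b\}$ and to $0$ on $\{u\ge-O+2b\}$.

We claim that every barrier $v$ for $\xi\varphi/c_1$ satisfies $\osc_Bv\ge b$. Suppose not. Then $u+b|z|^2-v$ is smaller at $0$ than anywhere on $\partial B$. So it has an interior minimum point $z_1$, and
\[
u(z_1)\le-O+v(z_1)-v(0)<-O+b .
\]
Thus $\xi(z_1)=1$. At $z_1$ we have $dd^cu\ge P+A-b\beta$, where $A\in\cK$, $P\ge0$ and $\det P\ge(\varphi/c_1)^n$. Consequently
\[
\chi_u\ge(\chi-\varepsilon\omega+A)+\bigl(P+\tfrac\varepsilon2\omega\bigr).
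\]
The first bracket lies in $\overline\Gamma$. The determinant of the second with respect to $\omega$ is strictly larger than $(2\rho^2)^{-n}\det P$. Lemma \ref{lem:det} gives $f(\lambda(\chi_u))>\varphi$ at $z_1$. This contradicts \eqref{eq:main} and proves the claim.

By Proposition \ref{prop:barrier}, it follows that $\cN_m(\xi\varphi)\ge c$. Lemma \ref{lem:norm}(2) then gives $|\{\xi>0\}\cap B|\ge s$, where $s>0$ depends only on the quantities listed in the theorem.

Since $\Gamma\subset\Gamma_1$ and $\chi\le M\omega$, we may apply (F3). On $\{\xi>0\}$ we have $-u>O-2b$. Hence $(O-2b)s\le C$, and Theorem \ref{thm:main} is proved. \qed

\section{Examples}\label{sec:ex}

\subsection{Radial examples}

Radial functions are the usual test for estimates of this kind; compare \cite[Example 7.7]{Q}. Let $m\in\{n-1,n\}$, and suppose that the series \eqref{eq:series} diverges. Fix a large integer $i_0$. For $i_0\le i\le N$ put
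\[
h_i=h(2^i),\quad b_i=\Bigl(\frac{2^{i(m-n+1)}}{h_i}\Bigr)^{\frac1{n-1}},\quad Z=\sum_{i=i_0}^N2^ib_i,\quad S_i=Z^{-3/4}\max_{i\le l\le N}b_l,\quad T_i=\frac{2^i}{2n},
\]
and put $S_{N+1}=0$. Then $Z\to\infty$ as $N\to\infty$, and $2^{i(n-m)}b_i^nh_i=2^ib_i$. In particular $b_i^n\le Z$, so $S_{i_0}\le Z^{-1/4}\to0$.

Call $i$ \emph{active} if $S_i=Z^{-3/4}b_i$. Every $i$ with $S_i>S_{i+1}$ is active. If $m=n-1$, then $b_i$ is non-increasing and all indices are active. For large $N$,
\begin{equation}\label{eq:budget}
\sum_{i\text{ active}}2^{i(n-m)}S_i^nh_i\le Z^{1-3n/4}\le1 .
\end{equation}

Let $\gamma$ be a smooth convex function with $\gamma(s)=\max(s,0)$ for $|s|\ge1$. With $t=\log|z|^2$, define
\[
g(t)=\sum_{i=i_0}^N(S_i-S_{i+1})\bigl(\gamma(t+T_i)-T_i\bigr).
\]
This function is plurisubharmonic, constant near $z=0$, and equal to $S_{i_0}t$ for $t\ge1-T_{i_0}$. Summation by parts gives
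\begin{equation}\label{eq:depth}
-g(-\infty)\ge\frac12\sum_iS_iT_i\ge\frac{Z^{1/4}}{4n}\to\infty .
\end{equation}
The Hessian of $g$ has the eigenvalues $g'e^{-t}$, with multiplicity $n-1$, and $g''e^{-t}$. The function $g''$ vanishes outside the shells $\Sigma_i=\{|t+T_i|\le1\}$ with $i$ active. For $t\le-T_{i-1}-1$ we have $g'+g''\le CS_i$.

Fix $\xi\in C_c^\infty(B)$ with $\xi=1$ on $B_{1/2}$. Outside $B_{1/2}$, the function $\xi g$ tends to $0$ in $C^2$.

We write $F=\varphi_N^n$ and use the following observation. If $F\le C(1+G)$ and $\log(1+F)\le2^i$ on a set $A$, then
\begin{equation}\label{eq:obs}
\int_AF\,h(\log(1+F))\le C'\operatorname{vol}(A)+2Ch_i\int_AG .
\end{equation}
To see this, treat $\{G\le1\}$ and $\{G>1\}$ separately. In each application below, $G\le Ce^{nT_i}=Ce^{2^{i-1}}$. So the condition $\log(1+F)\le2^i$ holds once $i_0$ is large.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
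By (A) and (B), $f(\lambda)\le C\max_j\lambda_j$.

\emph{The case $\Gamma\ne\Gamma_n$.} In a coordinate ball put $u_N=\xi g$. Then $\chi_{u_N}>0$ for large $N$. On $A_i=\{-T_i-1\le t\le-T_{i-1}-1\}$, for $i_0<i\le N$, we have
\[
F\le C(1+S_i^ne^{-nt}),\qquad\int_{A_i}S_i^ne^{-nt}\le C2^iS_i^n .
\]
Elsewhere $F\le C$. By \eqref{eq:obs} and \eqref{eq:budget} the entropy is bounded, and by \eqref{eq:depth} the oscillation tends to infinity.

\emph{The case $\Gamma=\Gamma_n$.} Centre the coordinates at a point near which $\chi$ is closed. There $\chi=dd^cp$ with $p$ comparable to $|z|^2$. For a small $a>0$ put $u_0=a\gamma(p/a-2)+2a-p$, extended by zero. Then $u_0$ is supported in $B_{1/2}$, and $\chi_{u_0}$ is semi-positive and vanishes near $0$. Take $i_0$ so large that $\chi_{u_0}=0$ on $U=\{t\le1-T_{i_0}\}$.

Put $u_N=(1-s)u_0+\xi g$ with $0<s<1$. For large $N$ we have $\chi_{u_N}>0$, and $F\le C$ outside $U$. On $U$ we have $\chi_{u_N}=s\chi+dd^cg$.

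On the part of $U$ outside the active shells, $dd^cg$ has a kernel. There $\lambda(\chi_{u_N})\le(C_N,\dots,C_N,Cs)$, so $F\le1$ if $s=s(N)$ is small. On an active shell we have $F\le C(1+S_i^ne^{nT_i})$, and $\operatorname{vol}(\Sigma_i)\le Ce^{-nT_i}$. We conclude again by \eqref{eq:obs}, \eqref{eq:budget} and \eqref{eq:depth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
Use the construction with $m=n$, in coordinates centred at the blown-up point. Put $u_N=\pi^*(\xi g)$ and $s_N=S_N$. Then $\chi_{u_N}>0$ for large $N$, and $\int_X\chi^n\ge\int_{X_0}\omega_0^n$.

Over $B_{1/2}$ the metric $\omega$ is comparable to $\beta+dd^ct$, and $\beta=e^t(dd^ct+dt\wedge d^ct)$. Hence
\[
\chi_{u_N}\le C(s_N+e^t+g')\,\omega+C(e^t+g'')\,dt\wedge d^ct,\qquad dt\wedge d^ct\le Ce^{-t}\omega .
\]
The form $dt\wedge d^ct$ has rank one. So the two largest eigenvalues satisfy
\[
\lambda_1\le C(1+g''e^{-t}),\qquad\lambda_2\le C(s_N+e^t+g').
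\]
By Appendix \ref{app}, $F\le C\lambda_1\lambda_2^{n-1}$. Thus $F\le C$ outside the active shells. On an active shell,
\[
F\le Ce^{T_i}(S_i+e^{-T_i})^n\le C(1+S_i^ne^{T_i}).
\]
This shell lies within distance $Ce^{-T_i/2}$ of the exceptional divisor, so its $\omega$-volume is at most $Ce^{-T_i}$. Now apply \eqref{eq:obs}, \eqref{eq:budget} and \eqref{eq:depth}.
\end{proof}

\subsection{Densities concentrated near a hyperplane}

\begin{proof}[Proof of Theorem \ref{thm:ball}(2)]
Normalize $\int_B\varphi^n=1$, and define $\mu_j$ for $\varphi$ as in Lemma \ref{lem:norm}. Fix a large $K_0=K_0(n)$. Call $K=2^j$ \emph{good} if $K\ge K_0$ and $\mu_j\ge K^{-2n}$, and put $\nu_K^n=\mu_j/(2K)$. Lemma \ref{lem:norm}(1) gives $\cN_{n-1}(\varphi)\le C+C\sum_{\text{good}}K\nu_K$. It is therefore enough to find $\psi$ for which
\begin{equation}\label{eq:goal}
\sum_{K\text{ good}}K\nu_K\le C\osc_Bv .
\end{equation}

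\emph{Construction of $\psi$.} Write $z=(z_1,z')$, $y=\log|z_1|^2$ and $t=\log|z'|^2$. Fix a good $K$. For integers $K\le k<2K$, let $M_k$ be the integral of $\varphi^n$ over $\{e^k\le\varphi^n<e^{k+1}\}$. Then $\sum_k\lfloor M_k/\nu_K^n\rfloor\ge K$. So we can choose $k_1\le\dots\le k_K$ in this range such that each $k$ occurs at most $M_k/\nu_K^n$ times.

Put $\ell=1/(64n)$ and $t_i=-2\ell K+(i-1)\ell$. Let $Q_i=[y_i,y_i+1)\times[t_i,t_{i+1})$. The corresponding subset of $\C^n$ has volume $c_ne^{y_i+(n-1)t_i}$, and we choose $y_i$ so that this volume equals $\nu_K^ne^{-k_i-1}$. If $K_0$ is large, then
\begin{equation}\label{eq:path}
-3K\le y_i\le-\tfrac K2-1,\qquad\sum_{i<K}|y_{i+1}-y_i|\le2K .
\end{equation}
The sets $Q_i$ are disjoint, also for different $K$. Put $\psi^n=e^{k_i}$ on $Q_i$, for all good $K$, and $\psi=0$ elsewhere. Then
\[
|\{\psi^n=e^k\}|\le M_ke^{-k-1}\le|\{e^k\le\varphi^n<e^{k+1}\}|,
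\]
so $\psi^*\le\varphi^*$. Moreover $e^{y+(n-1)t}\psi^n\ge c\nu_K^n$ on $Q_i$.

\emph{Reduction to two variables.} Let $v$ be as in the statement, normalized so that $0\le v\le O=\osc v$. Put $\Delta_0v=\sum_{j\ge1}v_{j\bar j}$ and $\Delta_1v=\sum_{j\ge2}v_{j\bar j}$. Since $\Delta_1v\ge\min_j(\sigma_1-\lambda_j)$, formula \eqref{eq:fstar} gives
\[
\Delta_0v\ge0,\qquad\Delta_1v\ge0,\qquad\Delta_0v\,(\Delta_1v)^{n-1}\ge\psi^n .
\]
By H\"older's inequality these properties survive averaging over $U(1)\times U(n-1)$. So we may assume $v=V(y,t)$. With $\cD=\partial_t^2+(n-2)\partial_t$, we have
\[
e^t\Delta_1v=\cD V,\qquad e^y\Delta_0v=V_{yy}+e^{y-t}\cD V .
\]
Also $V_t\ge0$, because $v$ is radial and subharmonic in $z'$.

Let $\eta$ be a smooth probability density supported in $[-1,1]$ and positive on $[-\frac12,\frac12]$. Let $W=\eta*V$, the convolution being in $t$. Integration by parts gives $|\eta*(e^{y-t}\cD V)|\le C_0Oe^{y-t}$. For each dyadic $K\ge K_0$ put
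\[
W_K=W+C_0Oe^{y+8\ell K}\quad\text{on}\quad\{y\le-K/3,\ -8\ell K\le t\le-\ell K/2\}.
\]
Then $0\le W_K-W\le C_0Oe^{-K/4}$, and
\begin{equation}\label{eq:WK}
\partial_y^2W_K\ge\eta*(e^y\Delta_0v)\ge0,\qquad\cD W_K=\eta*(e^t\Delta_1v)\ge0 .
\end{equation}

The function $W_K$ is non-decreasing in $t$. It is bounded and convex in $y$, hence non-decreasing in $y$ as well. Put $p_K=(-K/3,-\ell K/2)$ and $O_K=W_K(p_K)-W_K(p_{16K})\ge0$. We have $O_K\le W(p_K)-W(p_{16K})+C_0Oe^{-K/4}$, and telescoping gives
\begin{equation}\label{eq:tel}
\sum_KO_K\le CO .
\end{equation}

\emph{The estimate for one good $K$.} On $[-3K,-K/2]\times[-2\ell K,-\ell K]$ the oscillation of $W_K$ is at most $O_K$, and convexity gives $0\le\partial_yW_K\le6O_K/K$. Fix a non-zero $\xi\in C_c^\infty(0,\ell)$ with $0\le\xi\le1$, and put $\xi_i=\xi(t-t_i)$. Then
\[
\sum_i\int_{Q_i}\xi_i\,\partial_y^2W_K\,dy\,dt\le CO_K .
\]
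Integrating by parts in $t$ and using $\partial_tW_K\ge0$, we also have
\begin{align*}
\sum_i\int_{Q_i}\xi_i\,\cD W_K\,dy\,dt
&\le C\int_0^1\sum_i\bigl(W_K(y_i+s,t_{i+1})-W_K(y_i+s,t_i)\bigr)\,ds\\
&\le C\Bigl(O_K+\frac{6O_K}K\sum_{i<K}|y_{i+1}-y_i|\Bigr)\le CO_K,
\end{align*}
by \eqref{eq:path}.

On the other hand, \eqref{eq:WK} and H\"older's inequality show that on $Q_i$,
\[
(\partial_y^2W_K)^{\frac1n}(\cD W_K)^{\frac{n-1}n}\ge\eta*\bigl(e^{(y+(n-1)t)/n}\psi\bigr)\ge c\nu_K .
\]
Multiply by $\xi_i$, integrate, and sum over $i$. H\"older's inequality and the two bounds above give $K\nu_K\le CO_K$. Together with \eqref{eq:tel}, this proves \eqref{eq:goal}.
\end{proof}

\appendix
\section{Properties of the operator $f_*$}\label{app}

Let $n\ge3$. The cone $\Gamma_*$ is open, convex and symmetric. It lies between $\Gamma_n$ and $\Gamma_1$, and it contains $(1,\dots,1,0)$. The harmonic mean and the weighted geometric mean are concave and increasing. So $f_*$ is concave and satisfies (A) and (B).

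For $\lambda_1\ge\dots\ge\lambda_n>0$, the smallest of the numbers $\sigma_1-\lambda_j$ lies between $\lambda_2$ and $(n-1)\lambda_2$. Therefore
\[
c\,\lambda_1\lambda_2^{n-1}\le f_*(\lambda)^n\le C\lambda_1\lambda_2^{n-1}.
\]
In particular $f_*(\mu)^n\ge c\prod\mu_j$ on $\Gamma_n$. By concavity and homogeneity, $\sum_j\partial_jf_*(\lambda)\mu_j\ge f_*(\mu)$ for $\lambda\in\Gamma_*$ and $\mu\in\Gamma_n$. Taking $\mu_j=1/\partial_jf_*(\lambda)$ gives (C); this argument is from \cite{GPT}.

Finally, $f_*(T,1,\dots,1)$ grows like $T^{1/n}$, whereas the $k$-Hessian operator $\sigma_k^{1/k}$ grows like $T^{1/k}$ at the same point. So $f_*$ dominates no positive multiple of $\sigma_k^{1/k}$ with $k<n$.

\end{document}
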